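\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\lea}{\lessapprox}
\newcommand{\fp}{\mathfrak p}
\allowdisplaybreaks

\title[Prime squares]{Prime Squares: A Power-Saving Exceptional Set\\ and the Sharp Endpoint Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all but $O_\varepsilon(X^{7/8+\varepsilon})$ integers $n<X$ with $n\equiv12\pmod{24}$ are the sum of a prime square and a prime of the form $a^2+b^2+1$ with $(a,b)=1$. The previous bound was $O_A(X(\log X)^{-A})$. The proof uses the recently established zero-free half-plane for Dirichlet $L$-functions. By a separate and classical argument, we also determine the optimal loss in the endpoint improving inequality for averages along prime squares.
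\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the set $\mathbb P^2$ of prime squares. We answer two questions about it raised by Mousavi \cite{M}: one on an exceptional set of Goldbach type, and one on an endpoint inequality for discrete averages.

The additive question involves the Linnik primes
\[
 \mathcal P=\{a^2+b^2+1\in\mathbb P:(a,b)=1\}.
\]
Iwaniec \cite{I72} found the order of magnitude of the number of primes of the form $a^2+b^2+1$, and Jiang, Lau and L\"u \cite{JLL} have recently obtained an asymptotic formula. Matom\"aki \cite{Mat} and Ter\"av\"ainen \cite{Ter} solved Goldbach's problem for almost all admissible integers with one, respectively both, summands of this form. For the set
\[
 E_2(X)=\{1\le n<X:n\equiv12\pmod{24},\ n\notin\mathcal P+\mathbb P^2\},
\]
Mousavi proved $|E_2(X)|\ll_AX(\log X)^{-A}$ and asked for a power saving. Such savings are known for a prime plus a prime square \cite{Bauer}, for three prime squares \cite{HK}, and for two Chen primes \cite{GT25}. Our main result is the following.

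\begin{theorem}[Power-saving exceptional set]\label{t:main}
For every $\varepsilon>0$,
\[
 |E_2(X)|\ll_\varepsilon X^{7/8+\varepsilon}.
\]
More precisely, there is an absolute constant $C$ such that all but $O_\varepsilon(X^{7/8+\varepsilon})$ integers $n<X$ with $n\equiv12\pmod{24}$ have
$\gg n^{1/2}(\log n)^{-5/2}(\log\log n)^{-C}$
representations $n=r+p^2$ with $r\in\mathcal P$ and $p\in\mathbb P$.
\end{theorem}

The proof depends on the theorem of OpenAI \cite{OAI} that no Dirichlet $L$-function vanishes in $\Re s>7/8$. To make this dependence explicit, we show that a zero-free half-plane $\Re s>\theta$, for any $\theta\in[7/8,1)$, gives Theorem~\ref{t:main} with $\theta$ in place of $7/8$.

The exponent cannot be lowered below $1/2$. If $m\equiv6\pmod{12}$, then $m^2-p^2$ can be prime only when $p=m-1$, so $|E_2(X)|\ge(1/12+o(1))X^{1/2}$. One expects this lower bound to be the truth, and we do not prove that. A wider zero-free region would not by itself improve our exponent, because $7/8$ is also the exponent in Ghosh's estimate \cite{Ghosh} for exponential sums over prime squares.

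\medskip

We next consider the averages
\[
 A_{N,\Lambda}f(x)=\frac1N\sum_{k\le N}\Lambda(k)f(x-k^2).
\]
For averages along all squares, Han, Lacey and Yang \cite{HLY} proved $\ell^p\to\ell^{p'}$ improving for $p>3/2$, and the endpoint with a loss $N^\varepsilon$ is in \cite{DHV}. Put $\Log t=2+|\log t|$. Mousavi proved the restricted endpoint estimate for $A_{N,\Lambda}$ with the loss $\exp\bigl(c(\Log\delta)^{1/2}/\Log\Log\delta\bigr)$, where $\delta$ is as below. He also showed, with $F=\{-p^2:p\le N\}$ and $G=\{0\}$, that a loss $(\Log\delta)^{2/3}$ is unavoidable. This smaller loss is the correct one.

\begin{theorem}\label{t:improving}
Let $N\ge2$ and $I=[-N^2,2N^2]\cap\mathbb Z$. For nonempty $F,G\subseteq I$ and $\delta=|F||G|/|I|^2$,
\[
 \frac1{|I|}\langle A_{N,\Lambda}\one_F,\one_G\rangle\ll\delta^{2/3}(\Log\delta)^{2/3}.
\]
Moreover, $\|A_{N,\Lambda}\|_{\ell^{3/2}(\mathbb Z)\to\ell^3(\mathbb Z)}\asymp\bigl((\log N)/N\bigr)^{2/3}$.
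\end{theorem}

Theorem~\ref{t:improving} does not use \cite{OAI}.

\subsection{Ideas of the proofs}

As in \cite{I72,Mat,Ter,M}, we detect $\mathcal P$ by a half-dimensional lower sieve and remove a correction term by a linear upper sieve. A power saving requires major arcs with denominators up to $Q=X^{1/8}$, and this is in tension with the level $D$ of the sieves. Square-root cancellation for each sieve modulus, inserted into the usual mean-square argument, allows only $D=X^{1/2}/Q=X^{3/8}$. That is too small for our sieves.

We therefore estimate the major-arc error in the fourth moment. Distinct denominators then behave almost independently, and the bound involves only the largest error attached to a single denominator. This allows $D=(X/Q)^{1/2}=X^{7/16}$, which is enough. The inequality used, Lemma~\ref{l:fourth}, is related to the fundamental lemma of Montgomery and Vaughan \cite{MV}. Li and Liu \cite{LL} use a fourth moment on the minor arcs for Goldbach's problem.

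For Theorem~\ref{t:improving}, we show that away from one explicit term the exponent $2/3$ can be raised to $7/10$. Sparse sets are handled by Cauchy--Schwarz and the divisor bound, in the spirit of \cite{DHV}. Dense sets are handled by a sieve majorant and an argument of Bourgain \cite{B}.

\subsection{Organization of the paper}
Section~\ref{s:not} lists the standard inputs, and Section~\ref{s:mean} proves two mean-value estimates. Section~\ref{s:red} reduces Theorem~\ref{t:main} to two propositions, which are proved in Sections~\ref{s:circle} and \ref{s:sieve}. Section~\ref{s:imp} proves Theorem~\ref{t:improving}.

\section{Notation and preliminaries}\label{s:not}

\subsection{General conventions}
Until the end of Section~\ref{s:sieve}, we fix $\theta\in[7/8,1)$ such that no Dirichlet $L$-function vanishes in $\Re s>\theta$. By \cite{OAI} we may take $\theta=7/8$. Implied constants may depend on $\theta$. For large $X$, put
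\[
 N=X^{1/2},\quad Q=X^{1-\theta},\quad D=X^{7/16},\quad z=X^{2/5},\quad
 \eta=\tfrac12(1-\theta),\quad R=(\log X)^{4/\eta}.
\]
We write $A\lea B$ if $|A|\ll_\varepsilon X^\varepsilon B$ for every $\varepsilon>0$, and $x\sim K$ if $K\le x<2K$. The letters $p,p_i$ denote primes, $e(t)=e^{2\pi it}$, $\A_q=(\mathbb Z/q\mathbb Z)^\times$, and $c_q$ is Ramanujan's sum. For a positive nonsquare $m$, let $\chi_m=(\frac{4m}{\cdot})$. Both $\chi_m$ and $\chi_{-4}\chi_m$ are nonprincipal.

Local averages are written with independent Haar-random elements $\xi,\xi'$ of $\prod_p\mathbb Z_p^\times$. Thus $\xi\bmod q$ is uniform on $\A_q$, and the components of $\xi$ at distinct primes are independent.

\subsection{Primes in arithmetic progressions}
Let $\chi$ have modulus at most $X^2$, and let $\delta_\chi$ indicate that $\chi$ is principal. The usual contour shift gives, for $y\ge2$ and real $t$,
\begin{equation}\label{e:pnt}
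 \sum_{p\le y}\chi(p)p^{it}=\delta_\chi\int_2^y\frac{u^{it}}{\log u}\,du
 +O\bigl(y^\theta\log^3(Xy(2+|t|))\bigr).
\end{equation}
For nonprincipal $\chi$, this and the corresponding bound for $\sum\mu(m)\chi(m)$ give
\begin{equation}\label{e:tails}
 \sum_{w\le p<y}\frac{\chi(p)}p\ll w^{-\eta}\quad(R\le w<y),\qquad
 \sum_{m>y}\frac{\mu(m)\chi(m)}m\lea y^{-\eta}\quad(y>0).
\end{equation}
We also use Vaughan's identity, the P\'olya--Vinogradov inequality, and the additive and multiplicative large sieve inequalities \cite{IK}.

\subsection{Circle-method conventions}
Let $\mathfrak M$ be the set of $\alpha=a/q+\beta$ with $a\in\A_q$ and $q(1+X|\beta|)\le Q$, and let $\mathfrak m=\mathbb T\setminus\mathfrak M$. Put
\[
 S(\alpha)=\sum_{N/2\le p<N}e(\alpha p^2).
\]
Suppose that $(a,q)=1$, $q\le(N/2)^{3/2}$ and $|q\alpha-a|<(N/2)^{-3/2}$. Kumchev's form \cite[Theorem~3]{K} of Ghosh's estimate states that $S(\alpha)\lea N^{7/8}+N(q+X|q\alpha-a|)^{-1/2}$. Since $N^{7/8}\le NQ^{-1/2}$,
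\begin{equation}\label{e:S}
 S(a/q+\beta)\lea N\bigl(q(1+X|\beta|)\bigr)^{-1/2}\ \text{ on }\mathfrak M,\qquad
 S(\alpha)\lea NQ^{-1/2}\ \text{ on }\mathfrak m.
\end{equation}
For $a\in\A_q$, the Gauss sum $\mathfrak s(a,q)=\E\,e(a\xi'^2/q)$ is $O_\varepsilon(q^{-1/2+\varepsilon})$. It vanishes if $q$ is divisible by $16$ or by the square of an odd prime \cite[Section~3]{M}.

\subsection{Sieve notation}
Put $s_0=\log D/\log z=35/32$. The Rosser--Iwaniec functions $f_\kappa,F_\kappa$ of \cite{I80} satisfy
\[
 f_{1/2}(s_0)=\Bigl(\frac{e^\gamma}{\pi s_0}\Bigr)^{1/2}\int_1^{s_0}\frac{dt}{\sqrt{t(t-1)}},
 \qquad F_1(s_0)=\frac{2e^\gamma}{s_0}.
\]
For weights $(\lambda_d)$ we write $\lambda(m)=\sum_{d\mid m}\lambda_d$. The following weights are constructed in the pre-sieving lemma of \cite[Section~11]{M}, by combining the weights of \cite{I80} for $p>R$ with the fundamental lemma for $p\le R$.

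\begin{lemma}\label{l:weights}
Let $\kappa\in\{1/2,1\}$, and let $\mathfrak P$ be a set of odd primes below $z$, with product $P$. There are weights $\lambda_d^\pm\in[-1,1]$, supported on $d\mid P$ with $d\le D$, such that $\lambda^-(m)\le\one_{(m,P)=1}\le\lambda^+(m)$ and the following holds. If $g$ is multiplicative, $0\le g(p)\le\min(1/2,C/p)$ on $\mathfrak P$, and
\begin{equation}\label{e:dim}
 \sum_{\substack{w\le p<y\\p\in\mathfrak P}}g(p)\le\kappa\log\frac{\log y}{\log w}+\frac C{\log w}
 \qquad(R\le w<y),
\end{equation}
then, with $V=\prod_{p\in\mathfrak P}(1-g(p))$ and uniformly in $g$ for fixed $C$,
\[
 \sum_d\lambda_d^-g(d)\ge V\bigl(f_\kappa(s_0)-o(1)\bigr),\qquad
 \sum_d\lambda_d^+g(d)\le V\bigl(F_\kappa(s_0)+o(1)\bigr).
\]
\end{lemma}

\section{Two mean-value estimates}\label{s:mean}

The first lemma is what allows the level $X^{7/16}$.

\begin{lemma}\label{l:fourth}
Let $K,T\ge1$ with $64K^4T<X$. For each $q\sim K$, let $H_q\in L^2(\mathbb T)$ be supported within distance $T/X$ of the fractions $a/q$, $a\in\A_q$. Then
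\[
 \sum_{n\in\mathbb Z}\Bigl|\sum_{q\sim K}\int_{\mathbb T}H_q(\alpha)e(-n\alpha)\,d\alpha\Bigr|^4
 \lea\frac{KT}X\sum_{q\sim K}\|H_q\|_2^4.
\]
\end{lemma}

\begin{proof}
For $a\in\A_q$, let $b_q(a/q)$ be the $L^2$ norm of $H_q$ on the arc about $a/q$, and let $b_q$ vanish at all other points. Put $B_q=\sum_xb_q(x)^2=\|H_q\|_2^2$ and
\[
 C_{q_1,q_2}(x)=\sum_{x_1+x_2=x}b_{q_1}(x_1)b_{q_2}(x_2),\qquad x\in\mathbb Q/\mathbb Z.
\]
The sum to be estimated is $\|H*H\|_2^2$, where $H=\sum_qH_q$. Distinct values of $a_1/q_1+a_2/q_2$ are more than $1/(16K^4)>4T/X$ apart, so they give parts of $H*H$ with disjoint supports. By Young's inequality on each pair of arcs,
\begin{equation}\label{e:young}
 \|H*H\|_2^2\le\frac{2T}X\sum_x\Bigl(\sum_{q_1,q_2}C_{q_1,q_2}(x)\Bigr)^2.
\end{equation}
Write $g=(q_1,q_2)$ and $\ell=[q_1,q_2]$, and let $r$ be the reduced denominator of $x$. If $C_{q_1,q_2}(x)\ne0$, then $[r,g]=\ell$. Indeed $r\mid\ell$, and $v_p(r)=v_p(\ell)$ whenever $v_p(q_1)\ne v_p(q_2)$. For fixed $r$,
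\[
 \sum_{q_1,q_2:\ r\mid\ell}\frac r\ell\le\sum_{j\le4K^2}\frac{\tau(jr)^2}j\lea1.
\]
By Cauchy--Schwarz, the square in \eqref{e:young} is therefore $\lea\sum_{q_1,q_2}(\ell/r)C_{q_1,q_2}(x)^2$.

Fix $q_1,q_2,r$, and write $\mathbb T[k]=k^{-1}\mathbb Z/\mathbb Z$. As $(x_1,x_2)\in\mathbb T[q_1]\times\mathbb T[q_2]$ runs over the solutions of $x_1+x_2=x$, each $x_i$ runs over a coset $U_i$ of $\mathbb T[g]$. Hence
\[
 C_{q_1,q_2}(x)^2\le\sum_{x_1\in U_1}b_{q_1}(x_1)^2\sum_{x_2\in U_2}b_{q_2}(x_2)^2.
\]
A given pair $(U_1,U_2)$ arises from at most $(g,r)$ points $x\in\mathbb T[r]$, since $x$ lies in the coset $U_1+U_2$. The sum of $C_{q_1,q_2}(x)^2$ over the points with denominator $r$ is thus at most $(g,r)B_{q_1}B_{q_2}$. Now $(\ell/r)(g,r)=g$. Summing over $r\mid\ell$, we find that the sum over $x$ in \eqref{e:young} is
\[
 \lea\sum_{q_1,q_2\sim K}(q_1,q_2)B_{q_1}B_{q_2}
 \le\sum_{q_1\sim K}B_{q_1}^2\sum_{q_2\sim K}(q_1,q_2)\lea K\sum_{q\sim K}B_q^2.\qedhere
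\]
\end{proof}

The second lemma is a variant of Gallagher's lemma \cite{Gal}.

\begin{lemma}\label{l:mellin}
Let $\mathfrak u$ be a complex measure on $[X/4,4X]$ of total variation at most $X^2$. For $1\le T\le X$ and $\varepsilon>0$,
\[
 \int_{|\beta|\le T/X}\Bigl|\int e(\beta y)\,d\mathfrak u(y)\Bigr|^2d\beta
 \ll_\varepsilon1+TX^{\varepsilon-1}\sup_{|t|\le TX^\varepsilon}\Bigl|\int y^{it}\,d\mathfrak u(y)\Bigr|^2.
\]
\end{lemma}

\begin{proof}
By duality it suffices to bound $|\int\Phi\,d\mathfrak u|^2$, where $\Phi(y)=W_1(y/X)\int\varphi(\beta)e(\beta y)\,d\beta$. Here $\varphi$ is supported on $|\beta|\le T/X$ with $\|\varphi\|_2=1$, and $W_1\in C_c^\infty(0,\infty)$ is a fixed function equal to one on $[1/4,4]$. Write $\Phi(y)=\int\widetilde\Phi(t)y^{it}\,dt$. Plancherel's theorem gives $\|\widetilde\Phi\|_2^2\ll\int|\Phi|^2\,dy/y\ll1/X$. Also $(y\,d/dy)^j\Phi\ll_jT^j$, so $\widetilde\Phi(t)\ll_j(T/|t|)^j$. The range $|t|>TX^\varepsilon$ therefore contributes $O(1)$, and Cauchy--Schwarz handles the rest.
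\end{proof}

\section{Power-saving Goldbach-type estimate: reductions}\label{s:red}

Call $n$ \emph{admissible} if $2X\le n\le3X$, $n\equiv12\pmod{24}$, and $n$ is not a square. Then $n-1\equiv3\pmod4$ is not a square either. Put
\[
 \mathcal R(n)=|\{N/2\le p<N:n-p^2\in\mathcal P\}|.
\]

Let $\mathcal B$ be the set of positive integers whose prime factors are all $1\pmod4$. Fix a smooth function $0\le\omega\le1$ that vanishes for $y\le z/2$, equals one for $y\ge z$, and satisfies $y^i\omega^{(i)}(y)\ll_i1$. Define
\[
 b_1=\one_{\mathbb P},\qquad
 b_2(m)=\frac12\sum_{\substack{m=2up_1p_2,\ u\in\mathcal B\\p_1\equiv p_2\equiv3\ (4)}}\omega(p_1)\omega(p_2).
\]
Set $(n_1,h_1)=(n,1)$ and $(n_2,h_2)=(n-1,-1)$, and put
\[
 \mathcal S_j(\lambda;n)=\sum_{N/2\le p<N}b_j(n_j-p^2)\,\lambda(n_j-p^2-h_j).
\]
From now on, $\lambda^-$ denotes the lower weights of Lemma~\ref{l:weights} for $\kappa=1/2$ and the primes $p<z$ with $p\equiv3\pmod4$. Likewise, $\lambda^+$ denotes the upper weights for $\kappa=1$ and all odd primes $p<z$. Neither depends on $n$.

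\begin{lemma}\label{l:reduction}
For admissible $n$, we have $\mathcal R(n)\ge\mathcal S_1(\lambda^-;n)-\mathcal S_2(\lambda^+;n)-\mathcal E(n)$, where $\mathcal E(n)\ge0$ and $\sum_n\mathcal E(n)\ll NX/z$.
\end{lemma}

\begin{proof}
Let $\mathcal E(n)$ count the $p\in[N/2,N)$ for which $n-1-p^2$ is divisible by the square of a prime $p_1\ge z$. There are $O(X/z)$ integers up to $3X$ with such a divisor, which gives the stated bound.

Take any other $p$, and put $r=n-p^2\equiv11\pmod{24}$. It suffices to show that
\[
 \one_{\mathcal P}(r)\ge b_1(r)\lambda^-(r-1)-b_2(r-1)\lambda^+(r).
\]
Since $b_2,\lambda^+\ge0$, we may assume that $0<b_1(r)\lambda^-(r-1)\le1$. Then $r$ is prime, and every prime factor of $r-1$ that is $3\pmod4$ is at least $z$. As $(r-1)/2\equiv1\pmod4$ and $z^3>3X$, there are either no such factors or exactly two. In the first case $r\in\mathcal P$. In the second the two factors are distinct, so $b_2(r-1)\ge1$, while $\lambda^+(r)\ge1$.
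\end{proof}

We now describe the main terms. Put $\varpi(y)=\omega(y)/(2\log y)$ and
\[
 \nu_0(y)=\frac12\int_0^\infty\varpi(t)\varpi(y/t)\frac{dt}t,\qquad
 \nu_1(y)=\frac1{\log y},\qquad
 \nu_2(y)=\sum_{p\equiv3\,(4)}\frac{\omega(p)\varpi(y/p)}p-\nu_0(y).
\]
Consider the measures $\fp=\sum_{p\equiv3\,(4)}\omega(p)\delta_p$ and $\fp^\sharp=\varpi(y)\,dy$, and let $\star$ denote multiplicative convolution. The density $\nu_2$ is chosen so that
\begin{equation}\label{e:square}
 \tfrac12\,\fp\star\fp-\nu_2(y)\,dy=\tfrac12(\fp-\fp^\sharp)\star(\fp-\fp^\sharp).
\end{equation}
For $y\le4X$ we have $y^i\nu_2^{(i)}(y)\lea1$ for each $i$. By \eqref{e:pnt} and partial summation,
\begin{equation}\label{e:nu}
 \nu_2(y)-\nu_0(y)=\int\varpi(y/t)\,t^{-1}\,d(\fp-\fp^\sharp)(t)\lea z^{\theta-1}.
\end{equation}

Let $\mathcal V_1=\{1\}$ and $\mathcal V_2=\{2u:u\in\mathcal B,\ u\le8X^{1/5}\}$. For odd $p$, put $\rho_p(m)=|\{x\in\A_p:x^2\equiv m\}|$. For $v\in\mathcal V_j$ and odd square-free $d$ coprime to $v$, define
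\begin{align*}
 J_j(v)&=\frac1v\int_{N/2}^N\nu_j\Bigl(\frac{n_j-x^2}v\Bigr)\frac{dx}{\log x},\\
 \mathfrak S_j(d,v)&=\mathfrak c_j\prod_{p\nmid2dv}\frac{p(p-1-\rho_p(n_j))}{(p-1)^2}
 \prod_{\substack{p\mid v\\p>2}}\frac{p\rho_p(n_j)}{p-1}
 \prod_{p\mid d}\frac{p\rho_p(n_j-h_j)}{(p-1)^2},
\end{align*}
where $\mathfrak c_1=2$ and $\mathfrak c_2=8$. The infinite product converges by \eqref{e:tails}. Finally, put
\[
 \mathcal M_j(\lambda;n)=\sum_{v\in\mathcal V_j}J_j(v)\sum_{(d,v)=1}\lambda_d\,\mathfrak S_j(d,v).
\]

\begin{proposition}[Level of distribution]\label{p:level}
Let $j\in\{1,2\}$ and $0<\varepsilon<\eta/10$. Let $|\lambda_d|\le1$ be independent of $n$ and supported on odd square-free $d\le D$. For all but $O_\varepsilon(X^{\theta+5\varepsilon})$ admissible $n$,
\[
 \mathcal S_j(\lambda;n)=\mathcal M_j(\lambda;n)+O_\varepsilon(NX^{-\varepsilon}).
\]
\end{proposition}

\begin{proposition}[Comparison of the sieves]\label{p:sieve}
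There is an absolute constant $C$ such that, for large $X$ and every admissible $n$,
\[
 \mathcal M_1(\lambda^-;n)-\mathcal M_2(\lambda^+;n)\gg N(\log X)^{-5/2}(\log\log X)^{-C}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\mathcal E(n)\le NX^{-\varepsilon}$ for all but $O(X^{3/5+\varepsilon})$ admissible $n$, and $[2X,3X]$ contains $O(X^{1/2})$ squares. Lemma~\ref{l:reduction} and the two propositions give $\mathcal R(n)\gg N(\log X)^{-5/2}(\log\log X)^{-C}$ for all but $O(X^{\theta+5\varepsilon})$ integers $n\equiv12\pmod{24}$ in $[2X,3X]$. Sum over a geometric progression of values of $X$, rename $\varepsilon$, and take $\theta=7/8$.
\end{proof}

\section{Power-saving Goldbach-type estimate: the circle method}\label{s:circle}

This section proves Proposition~\ref{p:level}. Fix $j$ and $\lambda$, and write $h=h_j$ and $n'=n_j$. When $j=2$, the variable $\xi$ (but not $\xi'$) is conditioned on $\xi\equiv1\pmod4$.

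Fix a smooth $W$ supported on $[1/4,4]$ and equal to one on $[1/2,3]$. For $\Psi(y,x)$ continuous in $y>0$ and periodic in $x\in\mathbb Z$, define the discrepancy
\[
 \mathcal D(\Psi)=\sum_mb_j(m)W(m/X)\Psi(m,m)
 -\sum_{v\in\mathcal V_j}\int\nu_j(y)W(vy/X)\,\E\,\Psi(vy,v\xi)\,dy.
\]
If $m=2up_1p_2$ contributes to the first sum, then $2u\in\mathcal V_2$.

\subsection{A twisted Bombieri--Vinogradov estimate}

\begin{lemma}\label{l:BV}
Let $\ell\le X^{1/7}$, let $\chi$ be a character modulo $k$, and let $k(1+|t|)\le X^{1/7}$. Then
\[
 \mathcal D\bigl(y^{it}\lambda(x-h)\one_{\ell\mid x}\chi(x/\ell)\bigr)\lea XQ^{-1/2}.
\]
\end{lemma}

\begin{proof}
Detect $d\mid x-h$ by characters modulo $d$. Each has the form $\psi(x)\one_{(x,d')=1}$, where $d=rd'$ and $\psi$ is primitive modulo $r$. Put
\[
 \mathcal D_\psi=\mathcal D\bigl(y^{it}\psi(x)\one_{(x,d')=1}\one_{\ell\mid x}\chi(x/\ell)\bigr).
\]
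Since $\sum_{d'\le D}1/\phi(d')\ll\log X$, it suffices to prove, for each $d'\le D$ and $1\le Z\le D$, that
\begin{equation}\label{e:goal}
 \sum_{r\sim Z}\ \sideset{}{^*}\sum_{\psi\bmod r}|\mathcal D_\psi|\lea ZXQ^{-1/2}.
\end{equation}

We separate variables in the smooth weight by Mellin inversion. This replaces $t$ by a variable $t'$, integrated against a rapidly decreasing function of $t'-t$. Powers of $\log(2+|t'|)$ are therefore harmless, and we suppress them.

We record one consequence of the large sieve. Consider a product of two sums twisted by $\psi$, with coefficients $\lea1$ and lengths $M_1,M_2\gg X^{1/8}$ such that $M_1M_2\asymp X$. If $Z>Q^{1/2}$, its contribution to \eqref{e:goal} is
\begin{equation}\label{e:II}
 \lea X^{1/2}(M_1+Z^2)^{1/2}(M_2+Z^2)^{1/2}\ll X+ZX^{15/16}+Z^2X^{1/2}\ll ZXQ^{-1/2}.
\end{equation}
Here we used $Z\le X^{7/16}$ and $Q^{1/2}\le X^{1/16}$.

\emph{The case $j=1$.} Here $\mathcal D_\psi=0$ unless $\ell=1$, and then
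\[
 \mathcal D_\psi=\sum_pW(p/X)\psi\chi(p)p^{it}-\delta_{\psi\chi}\int W(y/X)\frac{y^{it}}{\log y}\,dy\lea X^\theta=X/Q
\]
by \eqref{e:pnt}. This proves \eqref{e:goal} for $Z\le Q^{1/2}$. It also disposes of the single $\psi$ for which $\psi\chi$ can be principal.

For the other $\psi$ and $Z>Q^{1/2}$, replace $\one_{\mathbb P}(m)$ by $\Lambda(m)/\log m$, at a cost $\lea X^{1/2}$ for each $\psi$. Apply Vaughan's identity with both parameters equal to $X^{1/8}$. Sums in which both variables are $\gg X^{1/8}$ are covered by \eqref{e:II}. In the remaining sums, one variable is at most $X^{1/8}$ and the other has a smooth coefficient. By P\'olya--Vinogradov and partial summation, each of these is
\[
 \lea X^{1/8}(Zk)^{1/2}(1+|t|)\le X^{1/8+7/32+1/7}\le X^{1/2}.
\]
Since $Z^2X^{1/2}\le ZXQ^{-1/2}$, we obtain \eqref{e:goal}.

\emph{The case $j=2$.} Since $\ell<z/2$, the condition $\ell\mid x$ means $\ell\mid v$ in both terms of $\mathcal D_\psi$. The variable $v$ then has the coefficient $\gamma_v\psi(v)$, where $\gamma_v=\one_{(v,d')=1}\one_{\ell\mid v}\chi(v/\ell)$. Call $\psi$ \emph{special} if $\psi\chi$ is principal or is induced by $\chi_{-4}$. There are at most two special $\psi$.

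Let $\psi$ be special. Then $\psi\chi(\xi)=1$, and $\psi\chi(p_1p_2)=1$ unless some $p_i$ divides $rk$. Only $O(1)$ primes above $z/2$ divide $rkd'$, and they contribute $\lea X/z$. Up to this error, \eqref{e:square} shows that $\mathcal D_\psi$ equals
\[
 \frac12\sum_v\gamma_v\psi(v)\iint W(vy_1y_2/X)(vy_1y_2)^{it}\,d(\fp-\fp^\sharp)(y_1)\,d(\fp-\fp^\sharp)(y_2).
\]
Split into ranges $y_i\sim P_i$ with $vP_1P_2\asymp X$, and separate the variables. By \eqref{e:pnt}, the integral in $y_i$ is $\lea P_i^\theta$. Hence
\[
 \mathcal D_\psi\lea X/z+\sum_{v\ll X^{1/5}}(X/v)^\theta\ll X^\theta Q^{1/5}\le XQ^{-1/2}.
\]

If $\psi$ is not special, then $\E\,\psi\chi(\xi)=0$, so the second term of $\mathcal D_\psi$ vanishes. The first term splits into products $B_0B_1B_2$, where
\[
 B_0=\sum_{v\sim V,\ v\in\mathcal V_2}\gamma_v\psi(v)v^{it'},\qquad
 B_i=\sum_{\substack{p\sim P_i,\ p\nmid d'\\p\equiv3\,(4)}}\omega(p)\psi\chi(p)p^{it'},
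\]
with $VP_1P_2\asymp X$, $V\ll X^{1/5}$ and $P_i\gg z$. If $Z>Q^{1/2}$, apply \eqref{e:II} to $B_0B_1$ and $B_2$. If $Z\le Q^{1/2}$, use $B_1B_2\lea(X/V)^\theta$, which follows from \eqref{e:pnt}. Cauchy--Schwarz and the large sieve give $\sum_{r,\psi}|B_0|\ll Z(V+ZV^{1/2})$. The total is
\[
 \lea ZX^\theta(V^{1-\theta}+Z)\ll ZX^\theta Q^{1/2}=ZXQ^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The major-arc model and its error}
Put $F(\alpha)=\sum_mb_j(m)W(m/X)\lambda(m-h)e(\alpha m)$. For $a\in\A_q$, put
\[
 F^\sharp(a/q,\beta)=\sum_{v\in\mathcal V_j}\E\bigl[\lambda(v\xi-h)e(av\xi/q)\bigr]\int\nu_j(y)W(vy/X)e(\beta vy)\,dy.
\]

\begin{lemma}\label{l:model}
For $q\le X$ and each fixed $A>0$,
\begin{equation}\label{e:Fsharp}
 F^\sharp(a/q,\beta)\lea Xq^{-1}(1+X|\beta|)^{-A}.
\end{equation}
If $T\ge1$ and $qT\le4Q$, then
\begin{equation}\label{e:oneq}
 \sum_{a\in\A_q}\int_{|\beta|\le T/X}|F(a/q+\beta)-F^\sharp(a/q,\beta)|^2\,d\beta\lea qTX/Q.
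\end{equation}
\end{lemma}

\begin{proof}
The integral in $F^\sharp$ is $\lea(X/v)(1+X|\beta|)^{-A}$. The event $d\mid v\xi-h$ has probability $1/\phi(d)$ if $(d,v)=1$, and is impossible otherwise. Conditioned on it, the mean of $e(av\xi/q)$ factors over $p^i\parallel q$. For odd $p\nmid d$, the factor has modulus $|c_{p^i}(v)|/\phi(p^i)\le(p^i,v)/\phi(p^i)$. For $p\mid d$ it vanishes unless $i=1$, and for $p=2$ it vanishes unless $i\le3$. The conditional mean is thus $\ll(q,dv)/\phi(q)$. Since $\sum_{d,v}(q,dv)/(dv)\lea1$, we get \eqref{e:Fsharp}.

The difference in \eqref{e:oneq} is $\mathcal D(\lambda(x-h)e(ax/q+\beta y))$. With $\tau(\bar\chi)$ the Gauss sum,
\[
 e(ax/q)=\sum_{\ell k=q}\frac{\one_{\ell\mid x}}{\phi(k)}\sum_{\chi\bmod k}\tau(\bar\chi)\chi(a)\chi(x/\ell).
\]
Apply Cauchy--Schwarz in $\ell$, orthogonality in $a$, and $|\tau(\bar\chi)|^2\le k$. The left side of \eqref{e:oneq} is then
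\[
 \lea q\max_{\ell,\chi}\int_{|\beta|\le T/X}\bigl|\mathcal D\bigl(e(\beta y)\lambda(x-h)\one_{\ell\mid x}\chi(x/\ell)\bigr)\bigr|^2d\beta.
\]
By Lemmas~\ref{l:mellin} and \ref{l:BV}, the last integral is $\lea(T/X)\cdot X^2/Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:level}]
Since $W((n'-p^2)/X)=1$, we have $\mathcal S_j(\lambda;n)=\int_{\mathbb T}F(\alpha)S(\alpha)e(-n'\alpha)\,d\alpha$. The arcs $\alpha=a/q+\beta$ with $q\le Q$ and $|\beta|\le X^{-1/2}$ are disjoint and cover $\mathfrak M$. On them put
\[
 F^\sharp(\alpha)=F^\sharp(a/q,\beta),\qquad S^\sharp(\alpha)=\mathfrak s(a,q)I(\beta),\qquad
 I(\beta)=\int_{N/2}^N\frac{e(\beta x^2)}{\log x}\,dx.
\]
Let $F^\sharp$ and $S^\sharp$ vanish elsewhere. Parseval's identity and \eqref{e:Fsharp} give $\|F-F^\sharp\|_2^2\lea X$. We write
\[
 FS=(F-F^\sharp)S\one_{\mathfrak m}+(F-F^\sharp)S\one_{\mathfrak M}+F^\sharp(S-S^\sharp)+F^\sharp S^\sharp.
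\]
Call a sequence $c(n)$ \emph{negligible} if, with $n$ running over the admissible integers,
\[
 \sum_n|c(n)|^2\lea X^{1+\theta}\qquad\text{or}\qquad\sum_n|c(n)|^4\lea X^{2+\theta}.
\]
In either case $|c(n)|\le NX^{-\varepsilon}$ with $O(X^{\theta+5\varepsilon})$ exceptions.

\emph{Step 1: The minor arcs.} By \eqref{e:S}, the first term has squared $L^2$ norm $\lea X\cdot X/Q=X^{1+\theta}$. Its Fourier coefficients are negligible.

\emph{Step 2: The major-arc error.} Split $\mathfrak M$ into $O(\log^2X)$ pieces on which $q\sim K$ and $1+X|\beta|\sim T$, where $KT\le Q$. Fix a piece. Let $H_q$ be the restriction of $(F-F^\sharp)S$ to its part with denominator $q$, and let $e_q$ be the integral of $|F-F^\sharp|^2$ over that part. By \eqref{e:S} and \eqref{e:oneq},
\[
 \|H_q\|_2^2\lea\frac X{KT}\,e_q,\qquad e_q\lea\frac{KTX}Q,\qquad\sum_qe_q\lea X.
\]
Lemma~\ref{l:fourth}, with $2T$ in place of $T$, bounds the fourth moment of the Fourier coefficients by
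\[
 \lea\frac{KT}X\Bigl(\frac X{KT}\Bigr)^2\cdot\frac{KTX}Q\cdot X=\frac{X^3}Q=X^{2+\theta}.
\]
Thus the second term is negligible.

\emph{Step 3: Replacing $S$ by $S^\sharp$.} Write $(S-S^\sharp)(a/q+\beta)=\sum_{c\in\A_q}e(ac^2/q)E_c$, where
\[
 E_c=\sum_{\substack{N/2\le p<N\\p\equiv c\ (q)}}e(\beta p^2)-\frac{I(\beta)}{\phi(q)}.
\]
Orthogonality of characters, \eqref{e:pnt} and partial summation give $\sum_c|E_c|^2\lea N^{2\theta}(1+X|\beta|)^2$. Each class modulo $q$ has $\lea1$ square roots in $\A_q$. Orthogonality in $a$ therefore gives
\[
 \sum_{a\in\A_q}|(S-S^\sharp)(a/q+\beta)|^2\lea qX^\theta(1+X|\beta|)^2.
\]
By \eqref{e:Fsharp}, $\|F^\sharp(S-S^\sharp)\|_2^2\lea\sum_{q\le Q}X^{1+\theta}/q\lea X^{1+\theta}$. So the third term is negligible.

\emph{Step 4: Extending the range of denominators.} By \eqref{e:Fsharp}, the fourth term contributes $O(1)+\sum_{q\le Q}\mathcal T_q(n')$, where
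\[
 \mathcal T_q(n')=\int_{\mathbb R}\sum_{a\in\A_q}F^\sharp(a/q,\beta)\mathfrak s(a,q)e(-an'/q)\,I(\beta)e(-n'\beta)\,d\beta.
\]
Put $Y=X^{7/8}$. For $Q\le K\le Y$, apply the additive large sieve for each $\beta$, and then Minkowski's inequality in $\beta$. This gives
\[
 \sum_{n'\le3X}\Bigl|\sum_{K<q\le\min(2K,Y)}\mathcal T_q(n')\Bigr|^2
 \lea N^2(X+K^2)\sum_{K<q\le2K}q^{-2}\ll X\Bigl(\frac XQ+Y\Bigr)\ll X^{1+\theta}.
\]
Up to negligible terms, we may therefore sum over $q\le Y$. By Fourier inversion,
\begin{equation}\label{e:trunc}
 \sum_{q\le Y}\mathcal T_q(n')=\sum_{v\in\mathcal V_j}J_j(v)\sum_{(d,v)=1}\frac{\lambda_d}{\phi(d)}\sum_{q\le Y}A_{d,v}(q),
\end{equation}
where $A_{d,v}(q)$ is the mean of $c_q(v\xi+\xi'^2-n')$ conditioned on $d\mid v\xi-h$.

\emph{Step 5: Completing the singular series.} The function $A=A_{d,v}$ is multiplicative. By the vanishing of $\mathfrak s(a,q)$, we have $A(p^i)=0$ for odd $p$ and $i\ge2$, and $A(2^i)=0$ for $i\ge4$.

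The factor $\sum_{i\le3}A(2^i)$ is $8$ times the probability that $v\xi+1\equiv n'\pmod8$. This probability is $1/4$ if $j=1$ and $1$ if $j=2$, so the factor is $\mathfrak c_j$. For odd $p$, the factor $1+A(p)$ is $p$ times the conditional probability that $v\xi+\xi'^2\equiv n'\pmod p$. It equals
\[
 \frac{p(p-1-\rho_p(n'))}{(p-1)^2},\qquad\frac{p\rho_p(n')}{p-1},\qquad\frac{p\rho_p(n'-h)}{p-1}
\]
according as $p\nmid dv$, $p\mid v$, or $p\mid d$. The Euler product of $A$ is thus $\phi(d)\mathfrak S_j(d,v)$.

Write $A$ as the Dirichlet convolution of $m\mapsto\mu(m)\chi_{n'}(m)/m$ with a multiplicative function $B$. For odd $p$,
\[
 B(p^i)=\bigl(A(p)+\chi_{n'}(p)/p\bigr)\bigl(\chi_{n'}(p)/p\bigr)^{i-1}.
\]
Here $B(p)$ is $O(p^{-2})$ if $p\nmid dvn'$, is $O(p^{-1})$ if $p\mid n'$ and $p\nmid dv$, and is $O(1)$ if $p\mid dv$. Also $B(2^i)=A(2^i)$. It follows that $\sum_m|B(m)|m^\eta\lea(dv)^\eta$. By \eqref{e:tails},
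\[
 \sum_{q\le Y}A_{d,v}(q)-\phi(d)\mathfrak S_j(d,v)\lea(dv/Y)^\eta\ll X^{-\eta/5},
\]
because $dv\ll X^{7/16+1/5}$. Since $J_j(v)\lea N/v$, the expression \eqref{e:trunc} differs from $\mathcal M_j(\lambda;n)$ by $\lea NX^{-\eta/5}$.
\end{proof}

\section{Power-saving Goldbach-type estimate: sieve arguments}\label{s:sieve}

We prove Proposition~\ref{p:sieve}. All estimates are uniform in admissible $n$. The local identities below are those of \cite[Section~11]{M}, now needed at all primes.

For odd $p$, abbreviate $\rho=\rho_p(n)$ and $\rho'=\rho_p(n-1)$. Both vanish for $p=3$. For $p=5$ at most one is nonzero, since no two nonzero squares modulo $5$ are consecutive. Hence $p-1-\rho-\rho'>0$ for every odd $p$. Put
\begin{gather*}
 \sigma_p=\frac{p(p-1-\rho)}{(p-1)^2},\qquad
 \sigma_p'=\frac{p(p-1-\rho')}{(p-1)^2},\qquad
 U_p=\frac{p(p-1-\rho-\rho')}{(p-1)^2},\\
 g(p)=\frac{\rho'}{p-1-\rho},\qquad g'(p)=\frac\rho{p-1-\rho'},\qquad
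 \mathfrak h(p)=\frac{(p-1)\rho'}{p-1-\rho-\rho'}.
\end{gather*}
Then $0\le g(p),g'(p)\le1/2$ and $0\le\mathfrak h(p)\ll1$. Direct calculation gives
\begin{equation}\label{e:local}
 \sigma_p(1-g(p))=\sigma_p'(1-g'(p))=U_p,\qquad
 U_p\mathfrak h(p)=\frac{p\rho'}{p-1},\qquad
 U_p\Bigl(1+\frac{\mathfrak h(p)}{p-1}\Bigr)=\sigma_p.
\end{equation}
Extend $g,g'$ multiplicatively to odd square-free integers, and put $\mathfrak h(u)=\prod_{p\mid u}\mathfrak h(p)$. Set
\[
 \mathfrak S=\prod_{p>2}\sigma_p,\qquad
 V_n=\prod_{\substack{p<z\\p\equiv3\,(4)}}(1-g(p)),\qquad
 H_n=\prod_{\substack{p<z\\p\equiv1\,(4)}}\Bigl(1+\frac{\mathfrak h(p)}{p-1}\Bigr).
\]
We have
\[
 g(p)\le\frac{1+\chi_{n-1}(p)}p+O(p^{-2}),\qquad g'(p)\le\frac{1+\chi_n(p)}p+O(p^{-2}).
\]
By \eqref{e:tails}, condition \eqref{e:dim} holds for $g$ on the primes $p\equiv3\pmod4$ with $\kappa=1/2$, and for $g'$ with $\kappa=1$.

Next, $\sigma_p=1-\chi_n(p)/p+O(p^{-2})$ for $p\nmid n$, and similarly for $\sigma_p'$ with $n-1$. By \eqref{e:tails}, the products of $\sigma_p$ and of $\sigma_p'$ over $p\ge R$, or over $p\ge z$, are $1+o(1)$. Estimating the primes below $R$ by Mertens' theorem, we obtain
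\begin{equation}\label{e:size}
 \mathfrak SV_n\gg(\log X)^{-1/2}(\log\log X)^{-C},\qquad\mathfrak S_2(d,v)\lea1/d.
\end{equation}

\begin{lemma}\label{l:mean}
If $\varphi$ is continuous and compactly supported on $[0,\infty)$, then
\[
 \frac1{H_n}\sum_{u\in\mathcal B}\frac{\mathfrak h(u)}u\,\varphi\Bigl(\frac{\log u}{\log X}\Bigr)
 =\Bigl(\frac{5e^{-\gamma}}{2\pi}\Bigr)^{1/2}\int_0^\infty\frac{\varphi(t)}{\sqrt t}\,dt+o(1).
\]
\end{lemma}

\begin{proof}
The left side is the integral of $\varphi$ against a positive measure. The Laplace transform of this measure at a fixed $s>0$ is
\[
 \mathcal L(s)=\frac1{H_n}\prod_{p\equiv1\,(4)}\Bigl(1+\frac{\mathfrak h(p)}{p^{1+s/\log X}-1}\Bigr).
\]
The primes $p\le R$ contribute $O(\log R/\log X)$ to $\log\mathcal L(s)$. The primes $p>R$ dividing $n-1$ contribute $O(R^{-1}\log X)$. For the other primes, $\mathfrak h(p)=1+\chi_{n-1}(p)+O(1/p)$. Hence
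\[
 \log\mathcal L(s)=\sum_{p>R}\frac{(1+\chi_{-4}(p))(1+\chi_{n-1}(p))}{2p}\bigl(p^{-s/\log X}-\one_{p<z}\bigr)+o(1).
\]
The three nonprincipal characters contribute $o(1)$, by \eqref{e:tails} and partial summation. By Mertens' theorem,
\[
 \mathcal L(s)^2=(1+o(1))\,\zeta\Bigl(1+\frac s{\log X}\Bigr)\prod_{p<z}\Bigl(1-\frac1p\Bigr)=\frac{5e^{-\gamma}}{2s}+o(1).
\]
The measure $(\pi t)^{-1/2}\,dt$ has Laplace transform $s^{-1/2}$. The lemma follows from the continuity theorem for Laplace transforms \cite[Section~XIII.1]{Fel}, applied along an arbitrary sequence of pairs $(X,n)$ with $X\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sieve}]
Put
\[
 L=\int_{N/2}^N\frac{dx}{\log x},\qquad\Omega=\frac{L\,\mathfrak SV_n}{\log X},\qquad
 c=\frac1{s_0}\Bigl(\frac{e^\gamma}\pi\Bigr)^{1/2}.
\]

\emph{Step 1: The lower sieve.} We have $J_1(1)=(1+o(1))L/\log X$ and $\mathfrak S_1(d,1)=2\mathfrak Sg(d)$. Lemma~\ref{l:weights} gives $\mathcal M_1(\lambda^-;n)\ge(2f_{1/2}(s_0)-o(1))\Omega$. Bounding $t$ by $s_0$ in the formula for $f_{1/2}$,
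\[
 2f_{1/2}(s_0)\ge4c\sqrt{s_0-1}=c\sqrt{3/2}.
\]

\emph{Step 2: The upper sieve.} By \eqref{e:nu} and \eqref{e:size}, we may replace $\nu_2$ by $\nu_0\ge0$ in $J_2$, at a cost $\lea Nz^{\theta-1}=o(\Omega)$. Let $2u\in\mathcal V_2$, $t=\log u/\log X$, and $y\asymp X/u$. Uniformly in these variables, the definition of $\nu_0$ gives
\[
 \nu_0(y)=\frac1{8\log X}\Bigl(\one_{t<1/5}\int_{2/5}^{3/5-t}\frac{dx}{x(1-t-x)}+o(1)\Bigr)
 =\frac{\varphi(t)+o(1)}{4\log X},
\]
where
\[
 \varphi(t)=\frac{\one_{t<1/5}}{1-t}\log\frac{3-5t}2.
\]
Thus $J_2(2u)$ is replaced by the nonnegative quantity $L(\varphi(t)+o(1))/(8u\log X)$.

For $(d,u)=1$ we have $\mathfrak S_2(d,2u)=\mathfrak S_2(1,2u)g'(d)$. Apply Lemma~\ref{l:weights} to the density $g'(p)\one_{p\nmid u}$. Since $u<z$, the identities \eqref{e:local} give
\[
 \mathfrak S_2(1,2u)\prod_{\substack{2<p<z\\p\nmid u}}(1-g'(p))
 =(8+o(1))\,\mathfrak h(u)\prod_{2<p<z}U_p=(8+o(1))\,\mathfrak h(u)\frac{\mathfrak SV_n}{H_n}.
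\]
Consequently,
\[
 \mathcal M_2(\lambda^+;n)\le\bigl(F_1(s_0)+o(1)\bigr)\frac\Omega{H_n}\sum_{2u\in\mathcal V_2}\frac{\mathfrak h(u)}u\bigl(\varphi(t)+o(1)\bigr)+o(\Omega).
\]
By Lemma~\ref{l:mean}, which also shows that $\sum_{2u\in\mathcal V_2}\mathfrak h(u)/u\ll H_n$,
\[
 \mathcal M_2(\lambda^+;n)\le\Bigl(c\sqrt{10}\int_0^{1/5}\frac{\varphi(t)}{\sqrt t}\,dt+o(1)\Bigr)\Omega.
\]

\emph{Step 3: The numerical comparison.} On $[0,1/5]$ we have $\varphi(t)\le(1-5t)/(2(1-t))\le1/2-2t$. The last integral is therefore at most $11/(15\sqrt5)$. We conclude that
\[
 \mathcal M_1(\lambda^-;n)-\mathcal M_2(\lambda^+;n)\ge c\Bigl(\sqrt{\tfrac32}-\frac{11\sqrt2}{15}-o(1)\Bigr)\Omega.
\]
The constant is positive because $3/2>242/225$. Since $L\gg N/\log X$, the proposition follows from \eqref{e:size}.
\end{proof}

\section{Proof of the improving inequality}\label{s:imp}

In this section $N$ is any large integer, bounded $N$ being trivial. Put $\Theta=(\log N)/N$.

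\begin{lemma}\label{l:twoterms}
Let $F,G\subseteq[-2N^2,2N^2]\cap\mathbb Z$, and let $m_-\le m_+$ be their cardinalities in increasing order. Then
\[
 \langle A_{N,\Lambda}\one_F,\one_G\rangle\ll N^2\Bigl(\frac{m_-m_+}{N^4}\Bigr)^{7/10}+\min\{m_-,\Theta m_+\}.
\]
\end{lemma}

\begin{proof}
The left side is unchanged when $(F,G)$ is replaced by $(-G,-F)$, so assume $1\le|G|\le|F|$. Put $\delta_F=|F|/(5N^2)$ and $\delta_G=|G|/(5N^2)$. Since $\delta_G\le\delta_F\le1$, we have $\delta_F^{1/2}\delta_G^{19/20}\le(\delta_F\delta_G)^{7/10}$. The left side is also $O(|G|)$, by Chebyshev's estimate. It therefore suffices to show that
\begin{equation}\label{e:two}
 \langle A_{N,\Lambda}\one_F,\one_G\rangle\ll N^2\delta_F^{1/2}\delta_G^{19/20}+\Theta|F|.
\end{equation}

\emph{Sparse sets.} Suppose that $\delta_G<N^{-1/30}$. Let $\mathcal I$ count the pairs $(x,k)\in F\times[1,N]$ with $x+k^2\in G$. A nonzero $y-y'$ has $O(N^\varepsilon)$ representations as $k^2-k'^2$. By Cauchy--Schwarz in $x$,
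\[
 \mathcal I^2\ll|F|\bigl(\mathcal I+N^\varepsilon|G|^2\bigr),\qquad\text{so}\qquad
 \mathcal I\ll|F|+N^\varepsilon|F|^{1/2}|G|.
\]
The left side of \eqref{e:two} is at most $\Theta\mathcal I$. This gives \eqref{e:two} when $\varepsilon$ is small.

\emph{Dense sets.} Suppose that $\delta_G\ge N^{-1/30}$, and put $M=\lfloor N^{1/100}\rfloor$. By \cite[Proposition~3.1]{GT06}, there is a nonnegative function
\[
 \mathfrak b(k)=\sum_{r\le M^2}\sum_{c\in\A_r}w(c/r)e(-ck/r),\qquad w(c/r)\ll_\varepsilon r^{\varepsilon-1},
\]
such that $\mathfrak b(k)\gg\log M$ whenever $k$ has no prime factor up to $M$. Powers of the primes up to $M$ contribute $O(M\Theta|G|)=O(N^2\delta_G^2)$ to \eqref{e:two}, which is acceptable. For all other $k\le N$ we have $\Lambda(k)\ll\mathfrak b(k)$. Put $m(\alpha)=N^{-1}\sum_{k\le N}\mathfrak b(k)e(\alpha k^2)$. By Cauchy--Schwarz and Plancherel, it remains to prove
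\begin{equation}\label{e:L2}
 \int_{\mathbb T}|m|^2|\widehat{\one_G}|^2\ll N^2\delta_G^{19/10}.
\end{equation}

Write $\alpha=a/q+\beta$ with $a\in\A_q$, $q\le N$ and $|\beta|\le1/(qN)$. Put $\Xi=q(1+N^2|\beta|)$. We claim that
\begin{equation}\label{e:m}
 m(\alpha)\ll q^\varepsilon\Xi^{-1/2}+N^{-1/60}.
\end{equation}
Suppose first that $\Xi\ge N^{1/10}$. Then $\alpha$ has a reduced approximation $a'/q'$ with $|\alpha-a'/q'|\le q'^{-2}$ and $N^{1/10}\ll q'\ll N^{19/10}$. Indeed, either $q'=q$ works, or Dirichlet's theorem with parameter $2/|q\beta|$ gives $q'\asymp1/|q\beta|$. Weyl's inequality is uniform in the linear term, and $\sum|w(c/r)|\ll M^{2+\varepsilon}$. So $m(\alpha)\ll M^2N^{-1/20+\varepsilon}\ll N^{-1/60}$.

If $\Xi<N^{1/10}$, split $k$ into classes modulo $[q,r]$ and sum by parts. Up to $O(N^{-1/2})$, the sum $N^{-1}\sum_{k\le N}e(\alpha k^2-ck/r)$ is the mean of $e(ak^2/q-ck/r)$ times $\int_0^1e(\beta N^2x^2)\,dx$. The mean vanishes unless $r\mid q$, and is then $O(q^{-1/2})$. The integral is $O((1+N^2|\beta|)^{-1/2})$. This proves \eqref{e:m}.

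Put $P=1/\delta_G\le N^{1/30}$. By \eqref{e:m}, the set where $\Xi>P$ contributes $O(\delta_G^{1-\varepsilon}|G|)$ to \eqref{e:L2}. On the rest of $\mathbb T$ we have $|m|^2\ll P^\varepsilon/\Xi$, and we use
\[
 \frac1q\sum_{a\bmod q}|\widehat{\one_G}(a/q+\beta)|^2\le|\{(y,y')\in G^2:q\mid y-y'\}|.
\]
After integration in $\beta$, this part contributes
\[
 \ll P^\varepsilon N^{-2}\sum_{y,y'\in G}\tau_P(y-y'),\qquad\tau_P(l)=|\{q\le P:q\mid l\}|.
\]
Since $P^{20}\le N^2$, expanding the power gives
\[
 \sum_{|l|\le4N^2}\tau_P(l)^{20}\ll N^2\sum_{q_1,\dots,q_{20}\le P}[q_1,\dots,q_{20}]^{-1}\ll N^2P^\varepsilon.
\]
By H\"older's inequality, $\sum_{y'\in G}\tau_P(y-y')\ll N^2\delta_G^{19/20}P^\varepsilon$ for each $y\in G$. The integral in \eqref{e:L2} is thus $O(N^2\delta_G^{39/20-\varepsilon})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:improving}]
After division by $|I|$, the first term in Lemma~\ref{l:twoterms} is $O(\delta^{7/10})$. Consider the second term. If $\delta\le1/N$, then $\log N\le\Log\delta$ and
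\[
 \min\{m_-,\Theta m_+\}\le m_-^{1/3}(\Theta m_+)^{2/3}\le(\Theta m_-m_+)^{2/3}\ll N^2\delta^{2/3}(\log N)^{2/3}.
\]
If $\delta>1/N$, it is at most $(\Theta m_-m_+)^{1/2}\ll N^2(\Theta\delta)^{1/2}\ll N^2\delta^{2/3}$. This proves the first assertion.

Next let $f_1,f_2\ge0$ be supported on $[-2N^2,2N^2]$ and have unit $\ell^{3/2}$ norm. Listing their values in decreasing order gives
\[
 f_1\le\sum_i2^{-2i/3}\one_{F_i},\qquad f_2\le\sum_j2^{-2j/3}\one_{G_j},
\]
with $|F_i|\le2^i\le5N^2$ and $|G_j|\le2^j\le5N^2$. By Lemma~\ref{l:twoterms},
\[
 \langle A_{N,\Lambda}f_1,f_2\rangle\ll N^{-2/3}\sum_{i,j}\Bigl(\frac{2^{i+j}}{N^4}\Bigr)^{1/30}
 +\sum_{j\ge0}2^{-j/3}\sum_{l\ge0}2^{-2l/3}\min\{1,2^l\Theta\}\ll\Theta^{2/3}.
\]
For general $f$, partition $\mathbb Z$ into intervals $I'$ of length $N^2$. The functions $A_{N,\Lambda}(f\one_{I'})$ have boundedly overlapping supports, so
\[
 \|A_{N,\Lambda}f\|_3^3\ll\Theta^2\sum_{I'}\|f\one_{I'}\|_{3/2}^3\le\Theta^2\|f\|_{3/2}^3.
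\]
The matching lower bound follows from $\|A_{N,\Lambda}\one_{\{0\}}\|_3^3=N^{-3}\sum_{k\le N}\Lambda(k)^3\asymp\Theta^2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bauer} C. Bauer, \emph{On the exceptional set for the sum of a prime and the $k$th power of a prime}, Studia Sci. Math. Hungar. \textbf{35} (1999).
\bibitem{B} J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. \textbf{67} (1989), 291--311.
\bibitem{DHV} S. Dendrinos, K. Hughes and M. Vitturi, \emph{Some subcritical estimates for the $\ell^p$-improving problem for discrete curves}, arXiv:2012.06247.
\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{Gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.
\bibitem{Ghosh} A. Ghosh, \emph{The distribution of $\alpha p^2$ modulo $1$}, Proc. London Math. Soc. (3) \textbf{42} (1981), 252--269.
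\bibitem{GT06} B. Green and T. Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.
\bibitem{GT25} L. Grimmelt and J. Ter\"av\"ainen, \emph{The exceptional set in Goldbach's problem with two Chen primes}, arXiv:2508.16400.
\bibitem{HLY} R. Han, M. T. Lacey and F. Yang, \emph{Averages along the square integers: $\ell^p$ improving and sparse inequalities}, arXiv:1907.05734.
\bibitem{HK} G. Harman and A. Kumchev, \emph{On sums of squares of primes II}, arXiv:0902.4190.
\bibitem{I72} H. Iwaniec, \emph{Primes of the type $\varphi(x,y)+A$ where $\varphi$ is a quadratic form}, Acta Arith. \textbf{21} (1972), 203--234.
\bibitem{I80} H. Iwaniec, \emph{Rosser's sieve}, Acta Arith. \textbf{36} (1980), 171--202.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{JLL} Y. Jiang, Y.-K. Lau and G. L\"u, \emph{An asymptotic formula for primes of the form $u^2+v^2+1$}, arXiv:2611.12467.
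\bibitem{K} A. V. Kumchev, \emph{On Weyl sums over primes and almost primes}, Michigan Math. J. \textbf{54} (2006), 243--268.
\bibitem{LL} H. Li and Z. Liu, \emph{Fourth moments of prime exponential sums and exceptional sets for sums and differences of primes}, arXiv:2610.26756.
\bibitem{Mat} K. Matom\"aki, \emph{The binary Goldbach problem with one prime of the form $p=k^2+l^2+1$}, J. Number Theory \textbf{128} (2008), 1195--1210.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{On the distribution of reduced residues}, Ann. of Math. \textbf{123} (1986), 311--333.
\bibitem{M} H. Mousavi, \emph{On the distribution of prime squares and its applications}, arXiv:2611.00485.
\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.
\bibitem{Ter} J. Ter\"av\"ainen, \emph{The Goldbach problem for primes that are sums of two squares plus one}, Mathematika \textbf{64} (2018), 20--70.
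\end{thebibliography}

\end{document}
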